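\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bs}{{\bf s}}
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title{GUE correlators from an orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Dubrovin--Yang formulae for the generating series of
connected GUE correlators. We subtract from the Cauchy kernel its orthogonal
projection onto the polynomials of degree less than $N$. Uniqueness of the projection
determines how the remainder varies with the weight, and all the multipoint formulae
follow by induction. Besides the joint density of the eigenvalues, the proof uses only
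linear algebra and the generating function of the Hermite polynomials.
\end{abstract}

\section{Introduction}

\subsection{Formulation of the theorem}

Fix $N\geq1$, and let $\langle\,\cdot\,\rangle$ be the average over $N\times N$
Hermitian matrices with the probability measure proportional to
$e^{-\frac12\tr M^2}dM$. The connected correlators of this Gaussian Unitary Ensemble
(GUE) are the sums over connected Wick diagrams or, equivalently \cite{BIZ}, the
cumulants
\[
\langle\tr M^{i_1}\cdots\tr M^{i_k}\rangle_c
=\frac{\partial^k}{\partial s_{i_1}\cdots\partial s_{i_k}}
\log\Bigl\langle e^{\sum_{i\geq0}s_i\tr M^i}\Bigr\rangle\Big|_{\bs=0},
\]
where $\bs=(s_0,s_1,\dots)$ are formal variables. Collect them in the series
\begin{equation}\label{Ck}
C_k(N;\lambda_1,\dots,\lambda_k)=\sum_{i_1,\dots,i_k\geq0}
\frac{\langle\tr M^{i_1}\cdots\tr M^{i_k}\rangle_c}
{\lambda_1^{i_1+1}\cdots\lambda_k^{i_k+1}}.
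\end{equation}
The purpose of this paper is to give an elementary proof of the main theorem of
\cite{DY}.

\begin{theorem}[Dubrovin--Yang]\label{main}
1) For $k=1$,
\begin{equation}\label{one}
C_1(N;\lambda)=N\sum_{j\geq0}\frac{(2j-1)!!}{\lambda^{2j+1}}
\bigl[{}_2F_1(-j,-N;2;2)-j\,{}_2F_1(1-j,1-N;3;2)\bigr].
\end{equation}
2) Put
\begin{align*}
A_{n,j}&=\frac1n\sum_{i=0}^j2^i\binom ji\binom n{i+1}={}_2F_1(-j,1-n;2;2),\\
B_{n,j}&=\sum_{i=0}^j2^i\binom ji\binom{n-1}i={}_2F_1(-j,1-n;1;2),
\end{align*}
\begin{equation}\label{R}
\mathcal R_n(\lambda)=\begin{pmatrix}1&0\\0&0\end{pmatrix}
+\sum_{j\geq0}\frac{(2j-1)!!}{\lambda^{2j+2}}
\begin{pmatrix}(2j+1)\,nA_{n,j}&-\lambda\,nB_{n+1,j}\\
\lambda\,B_{n,j}&-(2j+1)\,nA_{n,j}\end{pmatrix}.
\end{equation}
Then
\begin{equation}\label{two}
C_2(N;\lambda_1,\lambda_2)=
\frac{\tr\mathcal R_N(\lambda_1)\mathcal R_N(\lambda_2)-1}{(\lambda_1-\lambda_2)^2},
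\end{equation}
and, for $k\geq3$,
\begin{equation}\label{many}
C_k(N;\lambda_1,\dots,\lambda_k)=-\frac1k\sum_{\sigma\in S_k}
\frac{\tr\bigl[\mathcal R_N(\lambda_{\sigma_1})\cdots\mathcal R_N(\lambda_{\sigma_k})\bigr]}
{(\lambda_{\sigma_1}-\lambda_{\sigma_2})\cdots
(\lambda_{\sigma_{k-1}}-\lambda_{\sigma_k})(\lambda_{\sigma_k}-\lambda_{\sigma_1})}.
\end{equation}
\end{theorem}

Here ${}_2F_1(a,b;c;z)=\sum_{i\geq0}\frac{(a)_i(b)_i}{(c)_i\,i!}z^i$ and $(-1)!!=1$.
The entries of $\mathcal R_n$ lie in $\mathbb Z[n][[\lambda^{-1}]]$, because
$2^i(2i-1)!!/i!=\binom{2i}i$ and $2^i(2i+1)!!/(i+1)!=\binom{2i+1}i$ are integers.

In \cite{DY} the sums in \eqref{Ck} start at $1$. This makes no difference for
$k\geq2$, since $\tr M^0=N$ is a constant. For $k=1$ the formula printed in \cite{DY},
which is \eqref{one}, contains the term $N/\lambda$. With the sum starting at $1$, the
term $j=0$ of \eqref{one} has to be dropped.

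\begin{remark}\rm
The one-point correlators were computed by Harer and Zagier \cite{HZ}, and the
two-point ones by Morozov and Shakirov \cite{MS}. Several routes to the multipoint
formulae are known. Dubrovin and Yang \cite{DY} use the tau-function and the matrix
resolvent of the Toda hierarchy; see \cite{Y} for a version with wave functions.
Berg\`ere and Eynard \cite{BE} discuss cyclic formulae of the same shape, which for
matrix models come from the determinantal identities for averaged ratios of
characteristic polynomials \cite{FS,BDS}. Gisonni, Grava and Ruzza \cite{GGR} deform
the weight and use the Riemann--Hilbert problem for orthogonal polynomials. The recent
direct proof of Yang, Zhao and Zhou \cite{YZZ} starts from Dyson's determinantal
formula, expands over set partitions, and evaluates the resulting cyclic integrals by a
double recursion. The proof below needs no integrable hierarchy, Riemann--Hilbert
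problem, determinantal correlation formula or sum over partitions.
\end{remark}

\subsection{Projection of the Cauchy kernel and derivatives of a Hankel determinant}

Let $d\gamma$ be the standard Gaussian measure on $\mathbb R$. Define a bilinear form
and its Gram matrix, as formal series in $\bs$, by
\[
(f,g)=\int f(x)\,g(x)\,e^{\sum_{i\geq0}s_ix^i}\,d\gamma(x),\qquad
G=\bigl((x^a,x^b)\bigr)_{a,b=0}^{N-1}.
\]
The eigenvalues $x_1,\dots,x_N$ of $M$ have joint law proportional to
$\det(x_a^{b-1})^2\prod_ad\gamma(x_a)$, see \cite{Mehta}. Expanding both determinants
and integrating gives Heine's formula
$\langle e^{\sum s_i\tr M^i}\rangle=\det G(\bs)/\det G(0)$. Therefore
\begin{equation}\label{heine}
C_k=\nabla(\lambda_1)\cdots\nabla(\lambda_k)\log\det G\,\big|_{\bs=0},\qquad
\nabla(\lambda):=\sum_{i\geq0}\frac1{\lambda^{i+1}}\frac{\partial}{\partial s_i}.
\end{equation}

All computations are algebraic. Our scalars are real power series in $\bs$ and in the
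inverses of the variables $\lambda,\mu,\lambda_1,\dots$, with these variables and the
reciprocals of their differences adjoined. Under the integral sign, $1/(\lambda-x)$
means $\sum_{i\geq0}x^i\lambda^{-i-1}$ and is integrated term by term. Thus applying
$\nabla(\lambda)$ to the weight multiplies it by $1/(\lambda-x)$.

Let $V$ be the space of polynomials in $x$ of degree less than $N$ with scalar
coefficients. The matrix $G$ is positive definite at $\bs=0$, so it is invertible over
$\mathbb R[[\bs]]$. Hence the orthogonal projection $\Pi$ onto $V$ is well defined, and
an element of $V$ orthogonal to $V$ is zero.

\begin{defi}
The \emph{projection} and the \emph{remainder} of the Cauchy kernel are
\[
P(\lambda,x)=\Pi\,\frac1{\lambda-x},\qquad H(\lambda,x)=\frac1{\lambda-x}-P(\lambda,x).
\]
\end{defi}

So $H(\lambda,x)$ is a rational function of $x$ orthogonal to $V$, and
$H(\lambda,\mu)$ is its value at $x=\mu$.

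\begin{lemma}\label{key}
The remainder satisfies
\begin{equation}\label{ins}
\nabla(\mu)H(\lambda,x)=H(\lambda,\mu)\,H(\mu,x)
-\Bigl(\frac1{\lambda-\mu}+\frac1{\mu-x}\Bigr)H(\lambda,x).
\end{equation}
\end{lemma}

\begin{theorem}\label{cyc}
We have $\nabla(\lambda)\log\det G=P(\lambda,\lambda)$ and, for $k\geq2$,
\begin{equation}\label{cycles}
\nabla(\lambda_1)\cdots\nabla(\lambda_k)\log\det G
=-\sum_{\pi}\prod_{i=1}^kH(\lambda_i,\lambda_{\pi(i)})
-\frac{\delta_{k,2}}{(\lambda_1-\lambda_2)^2},
\end{equation}
where $\pi$ runs over the $k$-cycles in $S_k$.
\end{theorem}

The matrix \eqref{R} appears when the remainder is evaluated at the Gaussian point.

\begin{theorem}\label{gauss}
At $\bs=0$ there are a row $v(\lambda)$ and a column $u(\lambda)$, each with two
entries, such that
\[
H(\lambda,\mu)=\frac{v(\lambda)\,u(\mu)}{\lambda-\mu},\qquad
u(\lambda)\,v(\lambda)=\mathcal R_N(\lambda).
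\]
\end{theorem}

\begin{remark}\rm
Up to conventions, the kernel $H$ and the identity \eqref{cycles} are known
\cite{BDS,BS,BE,YZZ}. Equation \eqref{ins} is a form of the rule $\delta K=-KK$ of
\cite{BE}, where the operator $\delta$ is defined by prescribing its action on wave
functions. An equivalent integral identity is an intermediate step in
\cite[Sect.\,3]{YZZ}. The induction that inserts a point into a cycle is that of
\cite{BE,DY}, and the Hermite computations of Sect.\,\ref{s3} are classical in method,
cf.\ \cite{Mehta,HT}. What we add is the observation that both \eqref{ins} and the
first step of the induction follow in a few lines from the definition of $H$ as the
remainder of a projection. No result of these papers is assumed in the proofs below.
\end{remark}

\paragraph{Organization of the paper.}
Sect.\,\ref{s2} contains the proofs of Lem.\,\ref{key} and Thm.\,\ref{cyc}, which use
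nothing about the weight except the invertibility of $G$. Sect.\,\ref{s3} specializes
to $\bs=0$ and proves Thms.\,\ref{gauss} and \ref{main}.

\section{Differentiating the Hankel determinant}\label{s2}

\subsection{Variation of the remainder. Proof of Lemma \ref{key}}

Let $\Phi(x)$ be the right-hand side of \eqref{ins}. When the definition of $H$ is
substituted, the terms $\pm\frac1{(\lambda-\mu)(\mu-x)}$ cancel and leave
\[
\Phi(x)=-H(\lambda,\mu)\,P(\mu,x)+\frac{P(\lambda,x)}{\lambda-\mu}
+\frac{P(\lambda,x)-P(\lambda,\mu)}{\mu-x}\ \in V.
\]
The left-hand side of \eqref{ins} equals $-\nabla(\mu)P(\lambda,x)$, so it also lies in
$V$. Now add $H(\lambda,x)/(\mu-x)$ to each side, obtaining
\[
\nabla(\mu)H(\lambda,x)+\frac{H(\lambda,x)}{\mu-x}\qquad\text{and}\qquad
H(\lambda,\mu)\,H(\mu,x)-\frac{H(\lambda,x)}{\lambda-\mu}.
\]
The first expression is orthogonal to $V$, as we see by applying $\nabla(\mu)$ to the
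equations $(H(\lambda,x),x^a)=0$, $0\leq a<N$. The second is a linear combination of
$H(\mu,x)$ and $H(\lambda,x)$, so it is orthogonal to $V$ too. The difference of the
two sides of \eqref{ins} thus lies in $V$ and is orthogonal to $V$. Hence it is zero.
\epf

\subsection{Insertion into cycles. Proof of Thm.\,\ref{cyc}}

Since $\nabla(\lambda)G_{ab}=\bigl(x^a,\,x^b/(\lambda-x)\bigr)$, the product
$G^{-1}\nabla(\lambda)G$ is the matrix of the following operator on $V$:
\[
f\ \longmapsto\ \Pi\,\frac{f(x)}{\lambda-x}
=f(\lambda)\,P(\lambda,x)-\frac{f(\lambda)-f(x)}{\lambda-x}.
\]
The first term is an operator of rank one with trace $P(\lambda,\lambda)$. The second
lowers the degree, so it has trace zero. Hence
$\nabla(\lambda)\log\det G=\tr G^{-1}\nabla(\lambda)G=P(\lambda,\lambda)$.

Next let $k=2$. In \eqref{ins} the last term equals
$-\frac{(\lambda-x)H(\lambda,x)}{(\lambda-\mu)(\mu-x)}$, and
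$(\lambda-x)H(\lambda,x)$ takes the value $1$ at $x=\lambda$. Setting $x=\lambda$
therefore gives
\[
\nabla(\mu)P(\lambda,\lambda)=-H(\lambda,\mu)\,H(\mu,\lambda)-\frac1{(\lambda-\mu)^2},
\]
which is \eqref{cycles} for $k=2$.

To pass from $k\geq2$ to $k+1$, apply $\nabla(\mu)$, $\mu=\lambda_{k+1}$, to
\eqref{cycles}. The term with $\delta_{k,2}$ does not depend on $\bs$. In the product
attached to a cycle $\pi$, use \eqref{ins} on each factor. The last terms of
\eqref{ins} contribute this product times
\[
-\sum_{i=1}^k\Bigl(\frac1{\lambda_i-\mu}+\frac1{\mu-\lambda_{\pi(i)}}\Bigr)=0.
\]
The first term of \eqref{ins} replaces $H(\lambda_i,\lambda_{\pi(i)})$ by
$H(\lambda_i,\lambda_{k+1})H(\lambda_{k+1},\lambda_{\pi(i)})$, that is, it inserts
$k+1$ into $\pi$ after $i$. Every $(k+1)$-cycle arises in this way from exactly one
pair $(\pi,i)$. This proves \eqref{cycles} for $k+1$.
\epf

\section{Evaluation at the Gaussian point}\label{s3}

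\subsection{Hermite polynomials. Proof of Thm.\,\ref{gauss}}

From now on $\bs=0$. The monic Hermite polynomials $p_n$ are defined by
$e^{tx-t^2/2}=\sum_np_n(x)\,t^n/n!$. This generating function gives at once
\[
(p_m,p_n)=n!\,\delta_{mn},\qquad p_n(x+t)=\sum_i\binom ni\,t^i\,p_{n-i}(x).
\]
Put $q_n(\lambda)=\bigl(\frac1{\lambda-x},p_n\bigr)$, so that
\begin{equation}\label{P}
P(\lambda,x)=\sum_{n=0}^{N-1}\frac{q_n(\lambda)\,p_n(x)}{n!}.
\end{equation}

Let us expand $F(x)=(\lambda-x)H(\lambda,x)=1-(\lambda-x)P(\lambda,x)$ in Hermite
polynomials. It has degree at most $N$, and its coefficient of $x^N$ is
$q_{N-1}(\lambda)/(N-1)!$. Since $H$ is orthogonal to $V$, the product
$(F,p_n)=(H,(\lambda-x)p_n)$ vanishes for $n<N-1$ and equals
$-(H,p_N)=-q_N(\lambda)$ for $n=N-1$. Thus $F(x)=v(\lambda)u(x)$ with
\[
v(\lambda)=\frac1{(N-1)!}\bigl(q_{N-1}(\lambda),\ -q_N(\lambda)\bigr),\qquad
u(x)=\begin{pmatrix}p_N(x)\\p_{N-1}(x)\end{pmatrix}.
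\]
This is the first assertion. It remains to compute the matrix
\begin{equation}\label{uv}
u(\lambda)\,v(\lambda)=\frac1{(N-1)!}
\begin{pmatrix}p_N\,q_{N-1}&-p_N\,q_N\\p_{N-1}\,q_{N-1}&-p_{N-1}\,q_N\end{pmatrix}.
\end{equation}

Let $e\in\{0,1\}$. The polynomial $(p_n(\lambda)-p_n(x))/(\lambda-x)$ has degree less
than $n$ in $x$, so it is orthogonal to $p_{n+e}$. Hence
\[
p_n(\lambda)\,q_{n+e}(\lambda)=\int\frac{p_n(x)\,p_{n+e}(x)}{\lambda-x}\,d\gamma(x).
\]
The moments of $p_np_{n+e}\,d\gamma$ are found by shifting $x$ by $t$:
\begin{align*}
\frac1{n!}\int\exp(tx)\,p_n\,p_{n+e}\,d\gamma
&=\frac{\exp(t^2/2)}{n!}\,\bigl(p_n(x+t),\,p_{n+e}(x+t)\bigr)\\
&=\exp(t^2/2)\sum_{i\geq0}\binom{n+e}{i+e}\frac{t^{2i+e}}{i!}.
\end{align*}
Replacing each $t^r$ by $r!\,\lambda^{-r-1}$ turns $\exp(tx)$ into $1/(\lambda-x)$ and
yields
\begin{equation}\label{pq}
\frac{p_n(\lambda)\,q_{n+e}(\lambda)}{n!}
=\sum_{j\geq0}\frac{(2j+2e-1)!!}{\lambda^{2j+e+1}}
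\sum_{i=0}^j2^i\binom ji\binom{n+e}{i+e}.
\end{equation}
The inner sum is $B_{n+1,j}$ for $e=0$ and $(n+1)A_{n+1,j}$ for $e=1$. So the entries
$(1,2)$, $(2,1)$ and $(2,2)$ of \eqref{uv} are those of $\mathcal R_N(\lambda)$. The
remaining entries agree because $\tr u(\lambda)v(\lambda)=F(\lambda)=1
=\tr\mathcal R_N(\lambda)$.
\epf

\subsection{Proof of Thm.\,\ref{main}}

By Thm.\,\ref{gauss},
\[
H(\lambda_1,\lambda_2)\,H(\lambda_2,\lambda_3)\cdots H(\lambda_k,\lambda_1)
=\frac{\tr\bigl[\mathcal R_N(\lambda_1)\cdots\mathcal R_N(\lambda_k)\bigr]}
{(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)\cdots(\lambda_k-\lambda_1)}.
\]
Each $k$-cycle can be written as $(\sigma_1\,\dots\,\sigma_k)$ in exactly $k$ ways.
Therefore \eqref{heine} and \eqref{cycles} give \eqref{two} and \eqref{many}, which is
Part 2).

For Part 1), we have $C_1=P(\lambda,\lambda)$ by Thm.\,\ref{cyc}. Using \eqref{P},
\eqref{pq} with $e=0$, and $\sum_{n<N}\binom ni=\binom N{i+1}$, we get
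\[
C_1(N;\lambda)=N\sum_{j\geq0}\frac{(2j-1)!!}{\lambda^{2j+1}}\,A_{N,j},\qquad
A_{N,j}=\sum_{i=0}^j\frac{2^i}{i+1}\binom ji\binom{N-1}i.
\]
Finally, the definition of ${}_2F_1$ gives
\begin{align*}
{}_2F_1(-j,-N;2;2)&=\sum_{i=0}^j\frac{2^i}{i+1}\binom ji\binom Ni,\\
j\,{}_2F_1(1-j,1-N;3;2)&=\sum_{i=1}^j\frac{2^i}{i+1}\binom ji\binom{N-1}{i-1}.
\end{align*}
By Pascal's rule the difference of these two sums is $A_{N,j}$, and \eqref{one} follows.
\epf

\begin{thebibliography}{99}

\bibitem{BDS} J. Baik, P. Deift, E. Strahov, Products and ratios of characteristic
polynomials of random Hermitian matrices. J. Math. Phys. {\bf 44} (2003), 3657--3670.

\bibitem{BE} M. Berg\`ere, B. Eynard, Determinantal formulae and loop equations.
arXiv:0901.3273.

\bibitem{BIZ} D. Bessis, C. Itzykson, J.-B. Zuber, Quantum field theory techniques in
graphical enumeration. Adv. Appl. Math. {\bf 1} (1980), 109--157.

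\bibitem{BS} J. Breuer, E. Strahov, A universality theorem for ratios of random
characteristic polynomials. arXiv:1201.0473.

\bibitem{DY} B. Dubrovin, D. Yang, Generating series for GUE correlators.
Lett. Math. Phys. {\bf 107} (2017), 1971--2012.

\bibitem{FS} Y. V. Fyodorov, E. Strahov, An exact formula for general spectral
correlation function of random Hermitian matrices. J. Phys. A {\bf 36} (2003),
3203--3214.

\bibitem{GGR} M. Gisonni, T. Grava, G. Ruzza, Jacobi ensemble, Hurwitz numbers and
Wilson polynomials. arXiv:2011.04082, Sect.\,3 of the corrected version.

\bibitem{HT} U. Haagerup, S. Thorbj{\o}rnsen, Random matrices with complex Gaussian
entries. Expo. Math. {\bf 21} (2003), 293--337.

\bibitem{HZ} J. Harer, D. Zagier, The Euler characteristic of the moduli space of
curves. Invent. Math. {\bf 85} (1986), 457--485.

\bibitem{Mehta} M. L. Mehta, Random Matrices, 2nd edition. Academic Press, 1991.

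\bibitem{MS} A. Morozov, Sh. Shakirov, Exact 2-point function in Hermitian matrix
model. arXiv:0906.0036.

\bibitem{Y} D. Yang, On tau-functions for the Toda lattice hierarchy.
arXiv:1905.08140.

\bibitem{YZZ} D. Yang, J. Zhao, J. Zhou, On determinantal formulas for hermitian random
matrices. arXiv:2606.11958.

\end{thebibliography}

\end{document}
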